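\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\di}{\partial}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
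\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title{\Large\bf Integrability of the Hubbard chain\\ coupled to quantum phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The centrally extended Lie superalgebra $\psl(2|2)$, which governs the
one-dimensional Hubbard model, is a contraction of the exceptional superalgebra
$D(2,1;\alpha)$. We show that undoing the contraction sets the ions of the
Hubbard chain in motion. The resulting model of interacting electrons and quantum
phonons has two free parameters, the ion mass and the on-site interaction,
and we prove that it is integrable for all their values. We construct a Lax
operator, commuting transfer matrices and local integrals of every order.
For the open chain we also find two Yangian symmetries and compute the many-body
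scattering operator, which factorizes into explicit two-body matrices.
\end{abstract}

\section{Introduction}

Shastry \cite{s} showed that the one-dimensional Hubbard model is integrable,
and Beisert \cite{b1,b2} traced its $R$-matrix to the Lie superalgebra
\[
\g=\psl(2|2)\ltimes\CC^3,
\]
which also governs the spin chain of the AdS/CFT correspondence.
Matsumoto and Molev \cite{mm} completed the classification of the
finite-dimensional irreducible representations of $\g$. As they recall, $\g$ is
a limit of the family $D(2,1;\alpha)$, in which a copy of $\sll(2)$ degenerates
into the center. Matsumoto and Moriyama \cite{mmo} derived the Yangian coproducts
and the classical $r$-matrix of $\g$ from the same limit.

These facts suggest that the Hubbard Hamiltonian is itself a limit of a larger
integrable Hamiltonian attached to $D(2,1;\alpha)$. The purpose of this paper is to
exhibit one. The extra degrees of freedom are the positions of the ions, and the
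contraction parameter is the inverse of their mass.

Consider $L$ ions of mass $M>0$ with coordinates $q_1,\dots,q_L$. Let $\Fc$ be
the Fock space of fermions $c_{j\si}$, $\si=\up,\dn$, and put
$n_{j\si}=c^\dagger_{j\si}c_{j\si}$ and $t_j=e^{q_{j+1}-q_j}$. The {\em Hubbard--Toda
chain} is the operator on $L^2(\RR^L;\Fc)$ given by
\begin{multline}\label{ham}
\Hc=\sum_{j=1}^L\Big(-\frac1{2M}\frac{\di^2}{\di q_j^2}
+U\big(n_{j\up}-\tfrac12\big)\big(n_{j\dn}-\tfrac12\big)\Big)\\
+\sum_j\Big(M\,t_j^2-t_j\sum_\si\big(c^\dagger_{j\si}c_{j+1,\si}
+c^\dagger_{j+1,\si}c_{j\si}\big)\Big).
\end{multline}
The second sum runs over the bonds. These are $j=1,\dots,L-1$ on the {\em open chain}.
On the {\em ring} we add the bond $j=L$, with $q_{L+1}=q_1+L\log t$ and
$c_{L+1,\si}=e^{\ii\varphi_\si}c_{1\si}$ for some $t>0$ and real $\varphi_\si$.
An ion has {\em type} $+$ if it carries one electron and type $-$ if it carries
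zero or two. Each type is a doublet. We write $\Pc$ for the exchange of two
doublets and set $\ka_\pm=1\mp MU$.

\begin{mthm}
Let $L\geqslant3$, $M>0$ and $U\in\RR$.
\begin{enumerate}
\item On the open chain and on the ring, $\Hc$ commutes with differential
operators $I_1,\dots,I_L$, where $I_k$ has the leading term
$k^{-1}M^{-k}\sum_j\di^k/\di q_j^k$ and is a sum of densities on at most $k$
consecutive sites. The operators $\ii^kI_k$ are essentially self-adjoint and commute
strongly. On the ring they commute with a transfer matrix $\Tc(u)$, and
$[\Tc(u),\Tc(v)]=0$.
\item On the open chain, $\Hc$ commutes with the entries of two $2\times2$ matrices
$D^\pm(u)$. These commute with each other and satisfy the relations of the Yangian of
$\gl(2)$ with the $R$-matrices $u+\ka_\pm\Pc$.
\item On the open chain, the scattering of $L$ free ions is elastic. The
scattering operator is a product of $L(L-1)/2$ two-body matrices. For neighboring
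ions with momenta $k_j,k_{j+1}$ and $\la=\ii(k_{j+1}-k_j)/2$, this matrix is
\begin{equation}\label{smat}
\Big(\frac2M\Big)^{2\la}\frac{\Gamma(\la)}{\Gamma(-\la)}\,
\frac{\ka_\pm+2\la\Pc}{\ka_\pm+2\la}
\qquad\text{or}\qquad
\Big(\frac2M\Big)^{2\la}\frac{\Gamma(\frac12+\la)}{\Gamma(\frac12-\la)}\,\Pc,
\end{equation}
according as both ions have type $\pm$ or their types differ.
\end{enumerate}
\end{mthm}

The $I_k$ have algebraically independent scalar symbols, so part 1 is complete
integrability in the usual sense for matrix Schr\"odinger operators.
We do not derive quantization conditions for the spectrum on the ring, and part 3
does not cover the channels that contain bound states of ions.

The Hamiltonian \eqref{ham} is of Su--Schrieffer--Heeger type \cite{ssh}.
Brazovskii, Dzyaloshinskii and Krichever \cite{bdk} solved a model with exponential
hopping and Toda springs in which $U=0$ and the ions are classical and at rest. The
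closest work is that of Dorey and Zhao \cite{dz}, from whom we take the name.
Their chain has bosonic oscillators on each Toda particle and a fixed on-site
coupling. They proved classical integrability and assumed quantum integrability and
factorization. We know of no earlier integrable chain with both quantum phonons and
an arbitrary Hubbard interaction. The Holstein chain, for comparison, has no
nontrivial local integrals \cite{is}. Part 2 is a finite-mass counterpart of the
symmetry of the infinite Hubbard chain found by Uglov and Korepin \cite{uk}.

For a physical interpretation, expand \eqref{ham} around $t_j=t$. The phonons have
frequency $4t|\sin(k/2)|$ and couple to the hopping with a strength of order
$M^{-1/2}$, so the Hubbard model is the formal limit $M\to\infty$. The only tuning
is the coefficient of $t_j^2$, which makes the sound velocity equal to the maximal
band velocity $2t$. Both $U/t$ and $Mt$ remain free. Part 3 is an exact form of
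spin--charge separation: doublets of different types pass through each other with
a scalar phase.

Our Lax operator combines Shastry's product of two free-fermion matrices with an
integral transform modelled on the Baxter operator of Pasquier and Gaudin \cite{pg}.
Its auxiliary space is a short $D(2,1;\alpha)$-module of the kind used in \cite{os}.
We check relations between integrals on their constant terms, as is customary for
the Toda lattice \cite{k}, and obtain the local integrals from a quantum determinant,
as in \cite{bghp}. On the ring we replace the usual $R$-matrix argument by a proof
that the integrals form a commutative algebra. Part 3 rests on a rigorous version of
the argument of Shankar and Witten \cite{sw} that higher integrals pull wave packets apart.

Sec.~\ref{sec:alg} introduces the algebra of observables and the auxiliary module.
Parts 1 and 2 are proved in Sec.~\ref{sec:int} and part 3 in Sec.~\ref{sec:sc}.
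The one-site relations for the Lax operator are verified in Appendix~\ref{app:lax},
and the two-body wave functions are listed in Appendix~\ref{app:two}.

\section{The chain and the superalgebra $D(2,1;\alpha)$}
\label{sec:alg}

Set $\ep=1/M$, $\mu=-U/2$ and
\[
p_j=\ep\,\frac{\di}{\di q_j},\qquad X_j=\ii^je^{q_j},\qquad
a_j=X_{j+1}X_j^{-1}=\ii t_j,\qquad d_{j\si}=\ii^jc_{j\si}.
\]
Put $\chi^1_j=d_{j\up}+d^\dagger_{j\up}$ and $\chi^2_j=\ii(d^\dagger_{j\up}-d_{j\up})$,
and define $\chi^3_j,\chi^4_j$ in the same way from $d_{j\dn}$. These operators
anticommute and square to $1$. A dot denotes summation over their upper index. Let
\[
\ga_j=\chi^1_j\chi^2_j\chi^3_j\chi^4_j,\qquad
b_j=\tfrac12\,\chi_{j+1}\cdot\chi_j
=\sum_\si\big(d^\dagger_{j+1,\si}d_{j\si}-d^\dagger_{j\si}d_{j+1,\si}\big).
\]
Then $\ga_j=-4(n_{j\up}-\frac12)(n_{j\dn}-\frac12)$ is the type of the ion $j$, and
\[
H:=-\ep\Hc=H_0+\sum_jV_j,\qquad H_0=\frac12\sum_j\big(p_j^2-\ep\mu\ga_j\big),\qquad
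V_j=\ep\,a_jb_j+a_j^2.
\]
On the ring, $X_{L+1}=zX_1$ and $d_{L+1,\si}=\zeta_\si d_{1\si}$, where
$z=(\ii t)^L$ and $\zeta_\si=\ii^Le^{\ii\varphi_\si}$.

Now regard $\ep$ and $\mu$ as indeterminates, and let $\Ac$ be the algebra generated
by the $p_j$, $a_j$ and $\chi^r_j$ over $\CC[\ep,\mu]$. On the ring we also adjoin
indeterminates $\zeta_\si^{\pm1}$ and treat $z=a_1\cdots a_L$ as a central variable.
An element of $\Ac$ is a finite sum $Y=\sum_\nu a^\nu Y_\nu$, where the $Y_\nu$ are
polynomials in $p$ with coefficients in the Clifford algebra. We have
\begin{equation}\label{shift}
f(p)\,a^\nu=a^\nu f(p+\ep\bar\nu),\qquad \bar\nu_j=\nu_{j-1}-\nu_j,
\end{equation}
where $\nu_0=\nu_L$ on the ring and $\nu_0=\nu_L=0$ on the open chain.
The map taking $Y$ to its {\em constant term} $Y_0$ is a homomorphism.
We grade $\Ac$ by giving $p_j,a_j,\ep,\mu$ degree $1$. Dividing $p_j,a_j,\mu$ by $\ep$
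reduces any case with $\ep\ne0$ to the case $\ep=1$.

The elements $p_j$ and $a_j$ are central modulo $\ep$, so $\ep^{-1}\ad H$ is a
derivation of $\Ac$. The elements of its kernel are called {\em integrals}. By \eqref{shift},
\[
\ep^{-1}[H_0,a^\nu Y_\nu]=a^\nu\Lambda_\nu Y_\nu,\qquad
\Lambda_\nu=\bar\nu\cdot p+\frac\ep2\,\bar\nu\cdot\bar\nu-\frac\mu2\ad\sum_j\ga_j.
\]

\begin{lem}\label{lem:const}
On the open chain an integral is determined by its constant term, also after
specializing $\ep$ or $\mu$. If an integral has coefficients rational in $\ep,\mu$
and its constant term is polynomial in them, then it belongs to $\Ac$.
\end{lem}

\begin{proof}
The equation for an integral expresses $\Lambda_\nu Y_\nu$ through the $Y_{\nu'}$ with
$|\nu'|<|\nu|$, by operations that preserve polynomiality. If $\nu\ne0$, then
$\bar\nu_j\ne0$ for some $j$, and $\Lambda_\nu$ is the sum of $\bar\nu_jp_j$ and an
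operator that does not involve $p_j$. So the coefficients of the powers of $p_j$ in
$Y_\nu$ are found in descending order, dividing only by the integer $\bar\nu_j$.
\end{proof}

Introduce four more Clifford generators $\psi^1,\dots,\psi^4$, anticommuting with all
$\chi^r_j$, and let $\mathbb S$ be their four-dimensional module. Put
\[
\ga=\psi^1\psi^2\psi^3\psi^4,\qquad \pi_m=\tfrac12\big(1+(-1)^m\ga\big),\qquad
\br m=\ep m+\mu-(-1)^m\mu.
\]
The {\em auxiliary module} consists of the sequences $w=(w_m)_{m\geqslant0}$ with
$w_m\in\pi_m\mathbb S$. The operators $(\mathsf e^rw)_m=\psi^rw_{m+1}$ and
$(\mathsf f^rw)_m=\br m\psi^rw_{m-1}$ satisfy
\[
\{\mathsf e^r,\mathsf e^{r'}\}=2\delta_{rr'}\mathsf e,\quad
\{\mathsf f^r,\mathsf f^{r'}\}=2\delta_{rr'}\mathsf f,\quad
\{\mathsf e^r,\mathsf f^{r'}\}=\delta_{rr'}\mathsf h
+\tfrac12(\ep+2\mu\ga)[\psi^r,\psi^{r'}],
\]
where $\mathsf h=2\ep m+\ep+2\mu$ and $[\mathsf e,\mathsf f]=2\ep\,\mathsf h$.
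For generic parameters they generate $D(2,1;\alpha)$ with $\alpha=\ka_-/\ka_+$.
Every bracket with $\mathsf e$, $\mathsf f$ or $\mathsf h$ is divisible by $\ep$, and at
$\ep=0$, $\mu\ne0$ the relations become those of $\g$. This explains the construction
below, but the proofs do not depend on it.

\section{Integrals of motion}
\label{sec:int}

We take $\ep=1$ unless $\ep$ is displayed, and we adjoin $X_j^{\pm1}$ and $\psi^r$ to $\Ac$.

\subsection{Lax operator}

Fix a site $j$ and let $B=\psi\cdot\chi_j$. This element anticommutes with $\ga$ and with
$\ga_j$. It is the sum of four commuting elements $\psi^r\chi^r_j$ of square $-1$, whose
product is $\ga\ga_j$. Hence its eigenvalues and the corresponding values of some related
operators are
\begin{equation}\label{table}
\begin{array}{c|ccc}
B&0&\pm2\ii&\pm4\ii\\\hline
\ga\ga_j&1&-1&1\\
\cosh(\theta B/2)&1&\cos\theta&1-2\sin^2\theta\\
\sinh(\theta B/2)&0&\pm\ii\sin\theta&\pm2\ii\sin\theta\cos\theta
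\end{array}
\end{equation}
Define the {\em Lax operator} by $\Lc^{(j)}_{mn}=X_j^m\,\pi_m\ell_{m+n}\pi_n\,X_j^{-n}$
for $m,n\geqslant0$, where
\begin{equation}\label{ell}
\ell_N=\frac{2(u/2)^{\mu+1/2}}{\Gamma(\mu+1/2)}\int_0^{\pi/2}
(\sin\theta)^{2\mu+N}(\cos\theta)^{u-p_j-N-1}\,e^{\theta B/2}\,d\theta.
\end{equation}
Only the part of $e^{\theta B/2}$ whose parity in $B$ is that of $m+n$ survives between
$\pi_m$ and $\pi_n$. By \eqref{table}, $\pi_m\ell_{m+n}\pi_n$ is therefore a combination
of the beta integrals
\begin{equation}\label{beta}
(\mu+\tfrac12)_k\,\frac{(u/2)^{\mu+1/2}\,\Gamma(s/2)}{\Gamma(s/2+\mu+\frac12+k)},
\qquad s\in u-p_j+\mathbb Z,
\end{equation}
with integers $k\geqslant(m+n)/2$. Here $(x)_k=x(x+1)\cdots(x+k-1)$.
We replace \eqref{beta} by its asymptotic expansion as $u\to+\infty$. This is
$(\mu+\frac12)_k\,u^{-k}$ times a power series in $u^{-1}$ with coefficients polynomial
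in $p_j$ and $\mu$ \cite{te}. Thus $\Lc^{(j)}_{mn}$ is a formal series, and identities for
it may be checked with convergent integrals, taking $\mu>1$ and $u$ large.

Write $\br n!=\br1\cdots\br n$ and define the {\em monodromy matrix} by
\[
T_{mn}=\sum_{k_1,\dots,k_{L-1}\geqslant0}
\frac{\Lc^{(1)}_{mk_1}\Lc^{(2)}_{k_1k_2}\cdots\Lc^{(L)}_{k_{L-1}n}}
{\br{k_1}!\cdots\br{k_{L-1}}!}.
\]
The sum converges in powers of $u^{-1}$, and $T_{mn}$ is even. Since $\br n!$ is a
constant multiple of $(\mu+\frac12)_{\lceil n/2\rceil}$, the series $T_{mn}/\br n!$ is
polynomial in $\mu$. Set
\[
E^r_j=X_j\chi^r_j,\qquad F^r_j=X_j^{-1}\chi^r_j,\qquad
\omega_m=um-\tfrac12m^2+\tfrac12(-1)^m\mu,
\]
and let $H^\circ$ denote the operator $H$ of the open chain.

\begin{prop}\label{prop:lax}
For all $L\geqslant1$ we have
\begin{equation}\label{ef}
[T_{mn},E^r_1]=\psi^rT_{m+1,n},\qquad [T_{mn},F^r_L]=T_{m,n+1}\psi^r,
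\end{equation}
and
\begin{multline}\label{zc}
[H^\circ,T_{mn}]=(\omega_m-\omega_n)T_{mn}
-\tfrac12\br m(\psi\cdot E_1)T_{m-1,n}-\tfrac12\br nT_{m,n-1}(F_L\cdot\psi)\\
-\br m\br{m-1}X_1^2T_{m-2,n}+\br n\br{n-1}T_{m,n-2}X_L^{-2}.
\end{multline}
\end{prop}

\begin{proof}
The case $L=1$ is verified in Appendix~\ref{app:lax}. It implies \eqref{ef} for all $L$,
since $E^r_1$ and $F^r_L$ commute with the Lax operators of the other sites. Applying
\eqref{ef} twice gives
\begin{equation}\label{sq}
[T_{mn},X_1^2]=T_{m+2,n},\qquad [T_{mn},X_L^{-2}]=-T_{m,n+2}.
\end{equation}
We prove \eqref{zc} by induction on $L$. Cut the chain at a bond $j$, so that
$T_{mn}=\sum_kT'_{mk}T''_{kn}/\br k!$. As
$V_j=-\frac12F_j\cdot E_{j+1}+X_j^{-2}X_{j+1}^2$, relations \eqref{ef} and \eqref{sq} give
\begin{multline*}
[V_j,T'_{mk}T''_{kn}]=\tfrac12T'_{m,k+1}(\psi\cdot E_{j+1})T''_{kn}
+\tfrac12T'_{mk}(F_j\cdot\psi)T''_{k+1,n}\\
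+T'_{m,k+2}X_{j+1}^2T''_{kn}-T'_{mk}X_j^{-2}T''_{k+2,n}.
\end{multline*}
Divide by $\br k!$ and sum over $k$. After shifting $k$ by $1$ or $2$, these four terms
cancel the four terms at the cut which come from \eqref{zc} for $T'$ and $T''$.
The two terms with $\omega_k$ cancel each other, and \eqref{zc} for $T$ remains.
\end{proof}

Now consider the ring. A tilde will denote the orthogonal transformation of the upper
index for which $\chi_{L+1}=\wt\chi_1$. Let
$\mathsf K=(-\zeta_\up)^{n_\up}(-\zeta_\dn)^{n_\dn}$, where the $n_\si$ are the occupation
numbers built from $\psi$. Then $\psi^r\mathsf K=-\mathsf K\wt\psi^r$.
Write $\tr Y$ for the part of $Y$ that is free of $\psi$ when $Y$ is expanded in ordered
monomials. For odd $Y$ we have $\tr(\psi^rY)=\tr(Y\psi^r)$. The {\em transfer matrix} is
\[
\Tc(u)=\sum_{m\geqslant0}\frac{z^m}{\br m!}\tr\big(\mathsf K\,T_{mm}\big)\in\Ac[[u^{-1}]].
\]

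\begin{prop}\label{prop:tm}
On the ring, $\Tc(u)$ commutes with $H$ and with $N_\si=\sum_jn_{j\si}$.
\end{prop}

\begin{proof}
We have $H=H^\circ+V_L$ with $V_L=\frac z2\wt E_1\cdot F_L+z^2X_1^2X_L^{-2}$.
By \eqref{ef} and \eqref{sq},
\[
[V_L,T_{mm}]=-\frac z2\sum_r\big(\wt E^r_1T_{m,m+1}\psi^r+\wt\psi^rT_{m+1,m}F^r_L\big)
+z^2\big(X_1^2T_{m,m+2}-T_{m+2,m}X_L^{-2}\big).
\]
Multiply by $\mathsf K$, apply $\tr$ and move $\psi^r$ cyclically. The first part becomes
\[
\frac z2\tr\mathsf K\big((\psi\cdot E_1)T_{m,m+1}+T_{m+1,m}(F_L\cdot\psi)\big).
\]
In the sum defining $[H,\Tc(u)]$, these terms cancel those given by \eqref{zc} with $n=m$.
The second claim holds because $\mathsf K$ and $T_{mm}$ are invariant under simultaneous
phase rotations of all fermions of spin $\si$, including the auxiliary one.
\end{proof}

\subsection{Yangian symmetry}

In this subsection and the next the chain is open. By \eqref{zc}, $D^+(u)=T_{00}$ commutes
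with $H$. It is even and equals $\pi_0D^+(u)\pi_0$, so it is a $2\times2$ matrix on
$\pi_0\mathbb S$ whose entries are series of integrals. Its constant term is
$\Lc^{(1)}_{00}\cdots\Lc^{(L)}_{00}$.

Let us compute the factors. The eigenvalues $\pm4\ii$ of $B$ are simple, and $\ga$ exchanges
them. So on the space $\CC^2\otimes\CC^2$ where $\ga=\ga_j=1$, the projector $-B^2/16$ has
rank one. It commutes with the diagonal action of $\sll(2)$, hence equals $(1-\Pc)/2$.
Put $\ka=1+2\mu$, $s=u-p_j$ and $g(s)=\Gamma(s/2)/\Gamma((s+\ka)/2)$.
Then \eqref{table} and \eqref{beta} give
\begin{equation}\label{top}
(u/2)^{-\ka/2}\Lc^{(j)}_{00}=
\begin{cases}
g(s)\,\dfrac{s+\ka\Pc}{s+\ka}&\text{if }\ga_j=1,\\[0.8em]
g(s+1)&\text{if }\ga_j=-1.
\end{cases}
\end{equation}
The automorphism $\chi^4_j\mapsto-\chi^4_j$, $\mu\mapsto-\mu$ of $\Ac$ fixes $H$ and
changes the signs of all $\ga_j$. Let $D^-(u)$ be the image of $D^+(u)$ under it.

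\begin{thm}\label{thm:yang}
The entries of $D^+(u)$ commute with those of $D^-(v)$. With $R^\pm(u)=u+(1\pm2\mu)\Pc$ we have
\[
R^\pm(u-v)\,D^\pm_1(u)\,D^\pm_2(v)=D^\pm_2(v)\,D^\pm_1(u)\,R^\pm(u-v).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:const} it suffices to check the constant terms. Each factor \eqref{top}
satisfies the relation, by the Yang--Baxter equation for $R^+$, and so does their product.
At each site and for each value of $\ga_j$, one of the two matrices is scalar.
This gives the first claim.
\end{proof}

After rescaling, $1\pm2\mu$ becomes $\ka_\pm$. This proves part 2 of the Main Theorem.

\subsection{Local integrals}

Put $\rho_\pm=\mu\mp\ep/2$, and define polynomials $f^\pm_k$ by
\[
f^\pm_k(p)=\frac1{2k}\big((p+\rho_\pm)^k+(p-\rho_\pm)^k\big).
\]

\begin{prop}\label{prop:ik}
For each $k\geqslant1$ there is a unique integral $I_k\in\Ac$ with the constant term
$\sum_jf^{\ga_j}_k(p_j)$. It is homogeneous of degree $k$, and the $I_k$ commute.
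\end{prop}

\begin{proof}
Take $\ep=1$ and consider the quantum determinant
\[
Q(u)=D^+_{11}(u-\ka)D^+_{22}(u)-D^+_{21}(u-\ka)D^+_{12}(u).
\]
Its coefficients are integrals. The quantum determinant is multiplicative
\cite[Sec.~1.6]{m}, and for the matrix $s+\ka\Pc$ it equals $(s-\ka)(s+\ka)$. By \eqref{top},
the constant term of $Q(u)$ is $\prod_j\phi_{\ga_j}(u-p_j)$ up to a scalar factor depending
only on $u$ and $\mu$, where
\[
\phi_+(s)=\frac{s-\ka}{s}\,\frac{\Gamma(\frac{s-\ka}2)}{\Gamma(\frac{s+\ka}2)},\qquad
\phi_-(s)=\frac{\Gamma(\frac{s+1-\ka}2)}{\Gamma(\frac{s+1+\ka}2)}.
\]
Since $\rho_-=\ka/2$ and $\rho_+=\ka/2-1$, we find
\begin{equation}\label{phi}
\phi_+(s+\rho_-)\,\phi_+(s-\rho_-)=\phi_-(s+\rho_+)\,\phi_-(s-\rho_+),
\end{equation}
both sides being equal to
$\Gamma(\frac s2-\frac\ka4)\Gamma(\frac s2-\frac{3\ka}4+1)\big/
\Gamma(\frac s2+\frac{3\ka}4)\Gamma(\frac s2+\frac\ka4+1)$.

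Let $h^\pm_k(p)$ be the coefficient of $u^{-k}$ in $\log\big((u/2)^\ka\phi_\pm(u-p)\big)$.
It is a polynomial with the leading term $\ka p^k/k$. The operators
$\Sigma_\pm h(p)=h(p+\rho_\pm)+h(p-\rho_\pm)$ commute and are invertible on polynomials.
By \eqref{phi}, $\Sigma_-h^+_k=\Sigma_+h^-_k$, so $h^\pm_k=\Sigma_\pm h_k$ for a polynomial
$h_k$ of degree $k$. Hence $p^k$ is a linear combination of $1,h_1,\dots,h_k$ over $\CC(\mu)$.
The same combination of $1$ and the coefficients of $\log Q(u)$, suitably normalized, has the
required constant term.

Restore $\ep$ by rescaling. Lemma~\ref{lem:const} shows that the result lies in $\Ac$, and it
also gives the remaining claims.
\end{proof}

For example, $I_1=\sum_jp_j$ and $I_2=H+L(\mu^2+\ep^2/4)/2$. The recursion in
Lemma~\ref{lem:const} gives
\begin{multline*}
I_3=(\mu^2+\ep^2/4)I_1+\sum_j\Big(\tfrac13p_j^3-\ep\mu\,p_j\ga_j+(p_j+p_{j+1})V_j\\
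+\ep\mu\,a_j(\ga_j-\ga_{j+1})b_j+\tfrac12\ep\,a_ja_{j+1}\,\chi_{j+2}\cdot\chi_j\Big).
\end{multline*}

\begin{prop}\label{prop:loc}
Suppose that $a^\nu$, $\nu\ne0$, occurs in $I_k$. Then the support of $\nu$ is an interval of
at most $k-1$ bonds. The coefficient of $a^\nu$ involves only the sites of these bonds and does
not depend on $L$ or on the position of the interval. If $k\geqslant3$ and there are $k-1$
bonds, then each $\nu_j\leqslant1$ and the coefficient is $\ep$ times a constant element of the
Clifford algebra.
\end{prop}

\begin{proof}
Setting $a_j=0$ splits the chain in two. By Lemma~\ref{lem:const}, $I_k$ becomes the sum of the
integrals of the two parts. This proves everything except the claims on the number of bonds.

At $\ep=0$ the derivation $\ep^{-1}\ad H$ acts by
\[
a_j\mapsto(p_{j+1}-p_j)a_j,\qquad p_j\mapsto2a_j^2-2a_{j-1}^2.
\]
These are the Toda equations. They preserve the traces of the powers of the symmetric
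tridiagonal matrix $J$ with the diagonal entries $p_j$ and the off-diagonal entries $a_j$
\cite{f}. By Lemma~\ref{lem:const}, $I_k$ at $\ep=0$ is the trace of
$\frac1{2k}((J+\mu)^k+(J-\mu)^k)$. This is even in each $a_j$, so its terms involve at most
$k/2$ bonds. All other terms of $I_k$ are divisible by $\ep$, and the claims follow because
$I_k$ has degree $k$.
\end{proof}

By uniqueness, the $I_k$ are invariant under simultaneous ${\rm SO}(4)$ rotations of all $\chi_j$.
For real $\ep,\mu$ we likewise get $I_k^\dagger=(-1)^kI_k$, since $p_j^\dagger=-p_j$ and
$a_j^\dagger=-a_j$. Both properties hold separately for the density attached to each interval.

\subsection{Commutativity theorem}

We return to the ring, with $L\geqslant3$. For $k\leqslant L$ define $I_k$ as the sum of the same
densities over all sites and all intervals of the ring. This is unambiguous by
Proposition~\ref{prop:loc} and ${\rm SO}(4)$ invariance.

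Take $\ep=1$ and consider formal series $\sum_\nu a^\nu Y_\nu$, where the $Y_\nu$ are rational
in $p,\mu,\zeta_\si$ and commute with $N_\up,N_\dn$. Call $a^\nu$ {\em resonant} if
$\bar\nu=0$, that is, if it is a power of $z$. For all other $\nu$ the operator $\Lambda_\nu$ is
invertible, and its inverse is regular at $\mu=0$. So we may remove the nonresonant terms of
degree $n=1,2,\dots$ in $a$ successively, conjugating by $e^{Z_n}$, where $[H_0,Z_n]$ equals
these terms. We obtain a series $\Omega$ with the constant term $1$, regular at $\mu=0$, such that
\[
\widehat H:=\Omega H\Omega^{-1}=H_0+zH_1+z^2H_2+\cdots.
\]
This is a matrix over the field $\CC(p,\mu,\zeta_\up,\zeta_\dn)((z))$.

\begin{lem}\label{lem:simple}
On each joint eigenspace of $N_\up$ and $N_\dn$, the matrix $\widehat H$ has distinct eigenvalues.
\end{lem}

\begin{proof}
We must show that a discriminant is nonzero, so we may set $\mu=0$. Then $H_0$ is scalar, and
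it suffices to prove the claim for the leading part of $H_1$ as $p\to\infty$. In computing $H_1$
we may discard all multiples of the $a_j^2$.

By induction, at each stage the coefficient of $a^\nu$ with $\nu\ne0$ has degree at most
$1-|\nu|$ in $p$, and $Z_n$ has degree at most $-n$. The shifts \eqref{shift} affect only lower
terms, except in $\ad H_0$, whose leading part is the derivation
$\mathsf d:a^\nu\mapsto(\bar\nu\cdot p)a^\nu$. Thus the leading terms arise by applying the same
procedure to $\mathsf d+\sum_ja_jb_j$, with commuting variables $a_j$ and $p_j$. The procedure
uses only commutators. So it takes place in the Lie algebra $\gl(L)\oplus\gl(L)$ spanned by the
$d^\dagger_{j\si}d_{l\si}$, and it may be carried out in the one-electron representation. There
the equation $(\mathsf d+\sum_ja_jb_j)\Omega^{-1}=\Omega^{-1}(\mathsf d+zH_1)$ gives
\[
H_1=(-1)^{L-1}\sum b_{j_L}\cdots b_{j_1}\prod_{n=1}^{L-1}\big(\bar\nu^{(n)}\cdot p\big)^{-1},
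\]
summed over all orderings of the bonds, where $a^{\nu^{(n)}}=a_{j_1}\cdots a_{j_n}$.

An electron at the site $j$ can use each bond exactly once only by going round the ring.
Going to the right, it collects the factor $\zeta_\si^{-1}$ and the denominators $p_l-p_j$,
$l\ne j$. Going to the left, it collects $(-1)^L\zeta_\si$ and the denominators $p_j-p_l$.
Hence the leading part of $H_1$ on $\Fc$ is
\[
\sum_\si(\zeta_\si^{-1}-\zeta_\si)\sum_jn_{j\si}\,w_j,\qquad w_j=\prod_{l\ne j}(p_j-p_l)^{-1}.
\]
If $\sum_jm_jw_j=0$ for constants $m_j$, the residues at $p_j=p_l$ show that all $m_j$ are equal.
So different occupation numbers with the same $N_\up,N_\dn$ give different eigenvalues.
\end{proof}

\begin{thm}\label{thm:ring}
On the ring, the elements $I_1,\dots,I_L$ and the coefficients of $\Tc(u)$ commute pairwise,
for all $\mu$ and all nonzero $\ep,\zeta_\up,\zeta_\dn$.
\end{thm}

\begin{proof}
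By rescaling and polynomiality we may take $\ep=1$ and keep $\mu,\zeta_\si$ as indeterminates.
Let $Y$ be an integral commuting with $N_\up$ and $N_\dn$. Then $\Omega Y\Omega^{-1}$ commutes
with $\widehat H$. A nonresonant term of it of the lowest degree would be annihilated by
$\Lambda_\nu$, so there is none. Thus $\Omega Y\Omega^{-1}$ is a matrix over the same field as
$\widehat H$. By Lemma~\ref{lem:simple}, any two such integrals commute.

In view of Proposition~\ref{prop:tm}, it remains to show that $[H,I_k]=0$. Modulo any $a_j$, the
elements $H$ and $I_k$ reduce to those of the open chain obtained by cutting the bond $j$. So every
term of $[H,I_k]$ involves all $L$ bonds. Each term involves at most $k$ bonds, by
Proposition~\ref{prop:loc}, and this settles the case $k<L$.

For $k=L$ the same proposition gives $[H,I_L]=zY$, where $Y$ does not depend on $p$ or $\mu$.
Set $\mu=0$, conjugate by $\Omega$ and take the coefficient of $z$. This expresses $Y$ as a
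commutator with $H_0$ plus a commutator with the constant term of $I_L$. Both of these elements
are scalar functions of $p$ when $\mu=0$. Hence $Y=0$.
\end{proof}

\subsection{Self-adjointness}

Give the parameters their physical values, on either chain. Let $\Dc$ be the space of functions
$\phi$ such that $Y\phi\in L^2(\RR^L;\Fc)$ for all $Y\in\Ac$.

\begin{lem}\label{lem:sa}
Symmetric integrals are essentially self-adjoint on $\Dc$, and they commute strongly whenever they
commute. The group $e^{\ii\tau\Hc}$ preserves $\Dc$ and commutes with every integral.
\end{lem}

\begin{proof}
The operators $\di/\di q_j$ and $\ii t_j$ form a basis of a Lie algebra. Its action integrates to
a unitary representation with the space of smooth vectors $\Dc$. Put
$\Delta=1-\frac1{2M}\sum_j\di^2/\di q_j^2+M\sum_jt_j^2$. By \cite{n,ns}, the powers $\Delta^n$ are
essentially self-adjoint on $\Dc$, the intersection of their domains is $\Dc$, and every element of
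degree at most $2n$ in the enveloping algebra is bounded relative to $\Delta^n$.

An element $Y$ of degree $2n-1$ has relative bound zero, because $\|Y\phi\|^2$ is a sum of products
$(Y'\phi,Y''\phi)$ with $Y',Y''$ of degrees at most $2n$ and $2n-2$. Since $\Hc^n-\Delta^n$ has degree
at most $2n-1$, the Kato--Rellich theorem shows that $\Hc^n$ is essentially self-adjoint, with the
same domain as $\Delta^n$. So $\Dc$ is the intersection of the domains of the $\Hc^n$, and for
$Y\in\Ac$ the operator $Y(\Hc+\ii)^{-n}$ is bounded if $n$ is large.

If $Y$ is an integral, this bounded operator commutes with the resolvent of $\Hc$. Hence $Y$ commutes
with the spectral projections of $\Hc$ and is bounded on each subspace of bounded energy. All the
claims follow.
\end{proof}

Together with Propositions~\ref{prop:ik} and \ref{prop:loc} and Theorem~\ref{thm:ring}, this proves
part 1 of the Main Theorem.

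\section{Factorized scattering}
\label{sec:sc}

In this section the chain is open. The shift $q_j\mapsto q_j+j\log M$ turns $M\Hc$ into the
Hamiltonian with mass $1$ and coupling $MU$, and it accounts for the powers of $M$ in \eqref{smat}.
So we take $M=1$, and then $\Hc=-H$. Put $y_j=q_{j+1}-q_j$.

\subsection{Two-body matrices}

Let $\beta_j=\ii b_j$ be the hopping operator of the bond $j$. Apply \eqref{table} with $B=2b_j$.
If $\ga_j\ne\ga_{j+1}$, then $\beta_j^2=1$, and we set $\Pc_j=\beta_j$. If $\ga_j=\ga_{j+1}$, then
$\beta_j^2$ has the eigenvalues $0$ and $4$, and we set $\Pc_j=1-\beta_j^2/2$. For $k\in\RR^L$ with
distinct entries, define the unitary operator $S_j(k)$ on $\Fc$ by \eqref{smat} with $\Pc=\Pc_j$.
Write $k^{(j)}$ for $k$ with the entries $k_j$ and $k_{j+1}$ exchanged.

\begin{lem}\label{lem:ybe}
Every function $A(k)\in\Fc$ on the chamber $k_1<\dots<k_L$ extends uniquely to all chambers so that
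\begin{equation}\label{exch}
A(k^{(j)})=S_j(k)\,A(k)\qquad\text{for all }j.
\end{equation}
\end{lem}

\begin{proof}
The operator $\Pc_j$ is an involution which exchanges $\ga_j$ and $\ga_{j+1}$. It equals
$e^{\pi b_j/2}=\prod_r(1+\chi^r_{j+1}\chi^r_j)/\sqrt2$, multiplied by $\ii$ if the types differ.
The factors with a fixed $r$ satisfy the braid relations, and hence so do the $\Pc_j$. Thus they
define an action of the symmetric group.

Clearly $S_j(k^{(j)})S_j(k)=1$. For three ions of the same type, the braid relation for the $S_j$ is
the Yang--Baxter equation for $\ka_\pm+2\la\Pc_j$. For three ions of mixed types, only one of the
three factors on each side is not a multiple of a transposition, and the relation follows from those
of the symmetric group.
\end{proof}

Fix a smooth function $\vartheta(y)$ equal to $1$ for $y\leqslant-1$ and to $0$ for $y\geqslant0$.
Call a smooth function of $y$ and $k$ {\em short} if all its derivatives are $O(e^{y/2})$ as
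$y\to-\infty$ and $O(e^{-ny})$ for every $n$ as $y\to+\infty$, locally uniformly in $k$.
For instance, $\vartheta'(y)$ and $e^y\vartheta(y)$ are short. The next lemma is verified in
Appendix~\ref{app:two}.

\begin{lem}\label{lem:two}
Let $v\in\Fc$ have definite types. There is a short function $\varrho$, linear in $v$, such that
\[
\vartheta(y_j)\big(e^{\ii k\cdot q}v+e^{\ii k^{(j)}\cdot q}S_j(k)v\big)+e^{\ii k\cdot q}\varrho(y_j,k)
\]
is an eigenfunction of $H_0+V_j$, with the eigenvalue of $H_0$ on $e^{\ii k\cdot q}v$.
\end{lem}

\subsection{Scattering operator}

Let $C_-$ be the chamber $k_1<\dots<k_L$ and $C_+$ the opposite chamber. For a smooth function
$A$ with compact support in $C_\pm$, define the {\em wave operators} by
\[
W_\pm A=\lim_{\tau\to\pm\infty}e^{\ii\tau\Hc}\phi_A(\tau),\qquad
\phi_A(\tau)=\int e^{\ii k\cdot q-\ii\tau\Ec(k)}A(k)\,dk,
\]
where $\Ec(k)=\frac12\sum_jk_j^2-\frac U4\sum_j\ga_j$. Up to a common constant they are isometries.

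\begin{thm}\label{thm:sc}
The wave operators exist. If $A$ satisfies \eqref{exch} and $A_\pm$ are its restrictions to $C_\pm$,
then $W_-A_-=W_+A_+$. In particular, $W_-$ and $W_+$ have the same range.
\end{thm}

\begin{proof}
Let $G$ be a real linear combination of the $\ii^nI_n$ with $n\leqslant L$. Its constant term acts on
plane waves of definite types by a real polynomial $G_0(k)$, which is symmetric in the pairs
$(k_j,\ga_j)$. Consider a wave packet
\[
\int e^{\ii(k\cdot q-\tau\Ec(k)-sG_0(k))}\,b(q,k)\,dk,
\]
where $b$ is supported in a fixed compact set of $k$ and its $k$-derivatives are bounded uniformly in $q$.
Put $r=|s|+|\tau|$. We call the points $\tau k+s\nabla G_0(k)$, with $k$ in this set, {\em classical}.
For fixed $\delta>0$, integration by parts shows that the packet is $O((r+|q|)^{-n})$ for every $n$ at
distance at least $\delta r$ from the classical points. If $b$ is exponentially small in $r$ within
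this distance, the norm of the packet is therefore $O(r^{-n})$ for every $n$. We call such a packet
{\em negligible}.

\smallskip
{\em Step 1.} Put $\Theta=\prod_j\vartheta(y_j)$, and let $A$ be supported in $C_\pm$. Take $s=0$ and
$\tau\to\pm\infty$. At the classical points all $y_j\leqslant-c|\tau|$ for some $c>0$. So
$(1-\Theta)\phi_A$ is negligible. The functions
\[
(\ii\di_\tau-\Hc)\Theta\phi_A\qquad\text{and}\qquad G\,\Theta\phi_A-\Theta\phi_{G_0A}
\]
are also negligible, since each of their terms contains a short factor. The first of them shows that
$W_\pm A$ exists. The second and Lemma~\ref{lem:sa} give $GW_\pm A=W_\pm G_0A$, and hence
\begin{equation}\label{inter}
e^{-\ii sG}\,W_\pm=W_\pm\,e^{-\ii sG_0}.
\end{equation}

{\em Step 2.} By linearity and density, we may assume that $A_-$ is smooth, has definite types and is
supported in a small neighborhood of a generic point $k^0$. The Jacobian of the constant terms of
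$I_1,\dots,I_L$ has a Vandermonde determinant as its leading part, so it is nonzero at $k^0$. We can
thus choose $G$ so that, with $x=\nabla G_0(k^0)$, the numbers $(x_j-x_l)/(k^0_j-k^0_l)$ for $j<l$ are
distinct. The differences of coordinates of a classical point are then pairwise independent linear forms
in $s$ and $\tau$. If the support is small enough, of any two such differences at least one has absolute
value at least $cr$.

For $k\in C_-$ put $\Phi_k=\sum_we^{\ii wk\cdot q}A(wk)$, summed over all permutations $w$. By
\eqref{exch}, the types are permuted together with the momenta, so all terms have the same values of $\Ec$
and $G_0$. Group them in pairs that differ by the exchange of $j$ and $j+1$. Lemma~\ref{lem:two} gives an
exact eigenfunction $\vartheta(y_j)\Phi_k+\eta_{j,k}$ of $H_0+V_j$, where $\eta_{j,k}$ is a sum of plane
waves $e^{\ii wk\cdot q}$ multiplied by short functions of $y_j$. Set
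\[
\Psi_k=\Theta\,\Phi_k+\sum_j\Theta_j\,\eta_{j,k},\qquad \Theta_j=\prod_{l\ne j}\vartheta(y_l).
\]
Then
\[
(H+\Ec(k))\Psi_k=\sum_j\Theta_j\,\big(H_0+V_j+\Ec(k)\big)\big(\vartheta(y_j)\Phi_k+\eta_{j,k}\big)+\cdots,
\]
where the displayed sum vanishes and every omitted term contains short factors in two different variables
$y_j$ and $y_l$. Now let
\[
\phi_s(\tau)=\int_{C_-}e^{-\ii\tau\Ec(k)-\ii sG_0(k)}\,\Psi_k\,dk.
\]
By the choice of $G$, the function $(\ii\di_\tau-\Hc)\phi_s$ is negligible.

\smallskip
{\em Step 3.} Fix $s$ and let $\tau\to\pm\infty$. The terms of $\phi_s$ containing $\eta_{j,k}$ tend to
zero, since $|y_j|\geqslant c|\tau|$ at the classical points. The terms with $wk\notin C_\pm$ also tend to
zero, since $\Theta$ vanishes near their classical points. Hence $e^{\ii\tau\Hc}\phi_s(\tau)$ tends to
$W_\pm e^{-\ii sG_0}A_\pm$, and
\[
\big\|W_+e^{-\ii sG_0}A_+-W_-e^{-\ii sG_0}A_-\big\|
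\leqslant\int_{-\infty}^\infty\big\|(\ii\di_\tau-\Hc)\phi_s(\tau)\big\|\,d\tau.
\]
The right hand side tends to zero as $s\to\infty$. By \eqref{inter}, the left hand side does not depend
on $s$. So it is zero.
\end{proof}

By \eqref{exch}, $A_+$ is obtained from $A_-$ by applying $L(L-1)/2$ two-body matrices.
This completes the proof of the Main Theorem.

\appendix

\section{Relations for the Lax operator}
\label{app:lax}

We prove Proposition~\ref{prop:lax} for $L=1$, writing $X,p,\chi$ for $X_1,p_1,\chi_1$.
From $[B,\chi^r]=2\psi^r$ and $[B,\psi^r]=-2\chi^r$ we get
\[
e^{\theta B/2}\chi^r=(\chi^r\cos\theta+\psi^r\sin\theta)\,e^{\theta B/2},\qquad
\chi^re^{\theta B/2}=e^{\theta B/2}(\chi^r\cos\theta-\psi^r\sin\theta).
\]
Since $f(p)X=Xf(p+1)$, formula \eqref{ell} gives
\[
[\ell_N,E^r]=X\psi^r\ell_{N+1},\qquad [\ell_N,F^r]=\ell_{N+1}\psi^rX^{-1}.
\]
Together with $\pi_m\psi^r=\psi^r\pi_{m+1}$, this proves \eqref{ef}.

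Next, integrating the derivative of $(\sin\theta)^{2\mu+N-1}(\cos\theta)^{u-p-N}e^{\theta B/2}$ gives
\begin{equation}\label{ibp}
(p+N-u)\,\ell_N+\tfrac12B\,\ell_{N-1}+(N-1+2\mu)\,\ell_{N-2}=0.
\end{equation}
Put $N=m+n$ and $\xi=\frac12((-1)^m-(-1)^n)$. Then
\begin{gather*}
\omega_m-\omega_n=(m-n)(u-N/2)+\mu\xi,\qquad \br m-\br n=m-n-2\mu\xi,\\
\br m\br{m-1}-\br n\br{n-1}=(m-n)(N-1+2\mu)+2\mu\xi.
\end{gather*}
We also have $\psi\cdot E=XB$ and $F\cdot\psi=-BX^{-1}$, and the commutator with $p^2/2$ multiplies
$\ell_N$ inside $\Lc_{mn}$ by $(m-n)(p+N/2)$. So the difference of the two sides of \eqref{zc} is
$X^m\pi_mY\pi_nX^{-n}$, where $Y$ is $m-n$ times the left hand side of \eqref{ibp}, minus $\mu$ times
\begin{equation}\label{rest}
\tfrac12[\ga_1,\ell_N]+\xi\,(\ell_N+B\,\ell_{N-1}-2\ell_{N-2}).
\end{equation}
It remains to show that \eqref{rest} vanishes between $\pi_m$ and $\pi_n$. If $\xi=0$, only the part of
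$\ell_N$ that is even in $B$ survives, and it commutes with $\ga_1$. If $\xi=\pm1$, only the odd part of
\eqref{rest} survives, and $\pi_m\ga=\xi\pi_m$. The claim then follows under the integral sign from
\[
(1+\ga\ga_1-2\cot^2\theta)\sinh(\theta B/2)+\cot\theta\;B\cosh(\theta B/2)=0.
\]
We check this with \eqref{table}. For $B=0$ both terms vanish. For $B=\pm2\ii$ it reads
$\cot^2\theta\sin\theta=\cot\theta\cos\theta$. For $B=\pm4\ii$ it reads
$(\cot^2\theta-1)\sin2\theta=2\cot\theta\cos2\theta$.

\section{Two-body wave functions}
\label{app:two}

We prove Lemma~\ref{lem:two}. Write $y=y_j$, $t=e^y$ and $\beta=\beta_j$. After separating the free
coordinates, we need a solution $\phi(y)$ of
\begin{equation}\label{ode}
\Big(\di_y^2-t^2+t\beta-\frac\mu2(\ga_j+\ga_{j+1})\Big)\phi=(\la^2-\mu\bar\ga)\,\phi,
\end{equation}
where $\bar\ga$ is the value of $(\ga_j+\ga_{j+1})/2$ on $v$. The operator $\beta$ reverses both types.
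Let $K_\la=K_\la(t)$ be the modified Bessel function of the second kind, and put
$\Box=\di_y^2-t^2-\la^2$, so that $\Box K_\la=0$. By linearity there are three cases.

\medskip\noindent
{\em Equal types, $\beta v=0$.} Take $\phi=K_\la\,v$.

\medskip\noindent
{\em Equal types, $\beta^2v=4v$.} With $\ka=1+2\mu\bar\ga$, take
\[
\phi=(2\di_y+\ka-t\beta)K_\la\,v.
\]
Equation \eqref{ode} follows from $\Box(\di_yK_\la)=2t^2K_\la$ and $\Box(tK_\la)=t(2\di_y+1)K_\la$.

\medskip\noindent
{\em Different types.} With $f_\pm=\sqrt t\,K_{\la\pm1/2}$, take
\[
\phi=f_-v+f_+\beta v.
\]
The recurrences $\di_yf_\pm=\mp\la f_\pm-tf_\mp$ give $\Box f_\pm=-tf_\mp$, and \eqref{ode} follows.

\medskip
In all cases $\phi$ decays like a power of $t$ times $e^{-t}$ as $t\to\infty$. For $\la$ imaginary and
nonzero, the behavior at $t=0$ is found from
\[
2K_\nu(t)=\Gamma(-\nu)(t/2)^\nu\big(1+O(t^2)\big)+\Gamma(\nu)(t/2)^{-\nu}\big(1+O(t^2)\big).
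\]
It shows that a nonzero multiple of $\phi$ equals $t^\la v+t^{-\la}S_j(k)v+O(t)$. Here $\Pc_jv$ is $v$,
$-v$ and $\beta v$ in the three cases, respectively. The expansions are convergent power series in $t$,
analytic in $\la$, so the remainder $\varrho$ is short.

\end{document}
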